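\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\newtheorem{thr}{Theorem}
\newtheorem{claim}[thr]{Claim}

\theoremstyle{definition}
\newtheorem{problem}[thr]{Problem}

\newcommand{\psd}{\operatorname{Rank}_{\mathrm{psd}}}
\newcommand{\nn}{\operatorname{Rank}_+}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lf}{\mathcal{L}}

\begin{document}

\title[Psd rank depends on the field without bound]{Positive semidefinite rank depends on the field without bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct $N\times N$ matrices with nonnegative integer entries whose positive semidefinite rank is at most $6$ over the reals and at least $2N^{1/4}-9$ over the rationals. So, in the semidefinite version of the Cohen--Rothblum problem, no function of the real rank bounds the rational one. A gap of this order occurs for every proper finite extension of subfields of $\R$, and for each such extension the ratio of the two ranks is always $O(\sqrt{N})$. We also give integer matrices of bounded positive semidefinite rank all of whose small factorizations generate fields of exponential degree.
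\end{abstract}

\maketitle

Consider a field $\F\subset\R$ and a nonnegative matrix $A$ over it. A \textit{psd factorization} of $A$ of size $k$ over $\F$ consists of symmetric positive semidefinite $k\times k$ matrices $U_i$, $V_j$ with entries in $\F$ such that $A_{ij}=\tr(U_iV_j)$ for all $i,j$. The least possible size is the \textit{psd rank} $\psd(A,\F)$, and we omit the field if it is $\R$. With diagonal factors, the same definition gives the nonnegative rank $\nn(A,\F)$. Cohen and Rothblum~\cite{CR} asked whether the nonnegative rank of a rational matrix can grow when $\R$ is replaced by $\Q$. It can, as shown by Shitov~\cite{Sh} and by Chistikov, Kiefer, Maru\v{s}i\'{c}, Shirmohammadi and Worrell~\cite{CKMSW}, and the same is true of the psd rank~\cite{FGR}. It remains to understand how much is lost.

\begin{problem}\label{prmain}
Is there a function $\psi$ such that $\psd(A,\Q)\leqslant\psi(\psd A)$ for all nonnegative rational matrices $A$?
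\end{problem}

The psd rank measures the sizes of semidefinite formulations of convex sets~\cite{FMPTW,GPT}. The factors are the lifts of points and the certificates of valid inequalities, so Problem~\ref{prmain} asks for the price of having these in exact rational arithmetic. The psd rank also determines the number of qubits needed to generate a given probability distribution~\cite{JSWZ}, and there the field reflects the available gates. For the nonnegative rank, a function as in Problem~\ref{prmain} does exist; we recall the easy reason in Claim~\ref{cnn}. For the psd rank, Fawzi, Gouveia and Robinson~\cite{FGR} gave a matrix of real rank $4$ and rational rank at least $5$. Shitov~\cite{ShPSD} separated $\Q$ from $\Q(\alpha)$ for every real algebraic irrational $\alpha$; see~\cite{ShU} for the nonnegative analogue. These arguments rely on the rigidity of factorizations of the smallest size and prove a gap of one, which direct sums turn into a constant ratio. We know of no earlier proof that the ratio of the rational and real psd ranks is unbounded.

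\bigskip

Our main result answers Problem~\ref{prmain} in the negative.

\begin{thr}\label{t1}
For every $N$, there is an $N\times N$ matrix $A$ with nonnegative integer entries such that $\psd A\leqslant6$ and $\psd(A,\Q)\geqslant2N^{1/4}-9$.
\end{thr}

In fact, the absence of any single algebraic number has the same effect.

\begin{thr}\label{t2}
Let $\F\subset\R$ be a field, and let $\alpha\in\R\setminus\F$ be algebraic over $\F$. There is a constant $c$, depending only on the degree of $\alpha$ over $\F$, and for every $N$ there is a nonnegative $N\times N$ matrix $A$ over $\F$ such that
$$\psd(A,\F(\alpha))\leqslant c\quad\mbox{and}\quad\psd(A,\E)\geqslant2N^{1/4}-c$$
for all fields $\E$ with $\F\subset\E\subset\R$ and $\alpha\notin\E$.
\end{thr}

This solves Problem~\ref{prmain} for all subfields of $\R$. If $\F$ is real closed, then the psd ranks over $\F$ and $\R$ are equal by Tarski's transfer principle. Otherwise Theorem~\ref{t2} applies, and no function of the second rank bounds the first. Further, one sequence of integer matrices defeats all number fields at once.

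\begin{thr}\label{t3}
There are $N\times N$ matrices $A_N$ with nonnegative integer entries such that $\psd A_N\leqslant21$ for all $N$, and

\noindent (1) for large $N$, the entries of any psd factorization of $A_N$ of size at most $N^{1/4}$ generate a field of degree at least $2^{N/2}$ over $\Q$;

\noindent (2) $\psd(A_N,\F)\geqslant2N^{1/4}-O(1)$ for any fixed finitely generated field $\F\subset\R$.
\end{thr}

Finally, the exponent $1/4$ in Theorem~\ref{t2} cannot be raised above $1/2$.

\begin{thr}\label{t4}
Let $\F\subset\K\subset\R$ be fields with $[\K:\F]$ finite. If $A$ is a nonnegative matrix over $\F$ with $N$ columns, then
$$\psd(A,\F)\leqslant[\K:\F]\cdot\big\lceil\sqrt{2N}\,\big\rceil\cdot\psd(A,\K).$$
\end{thr}

Our lower bounds reduce the Cohen--Rothblum question for the psd rank to the question of Sturmfels on rational sums of squares, which Scheiderer settled in~\cite{Sch}. The idea of translating a form to a generic point and looking at the terms of lowest order is also due to Scheiderer~\cite{Sch2}, who used it to show that some convex sets have no semidefinite formulation at all; see~\cite{BKT,Faw} for later versions. Those arguments work with infinite sets over real closed fields. We perform the expansion without enlarging the field, and we make it apply to finite integer matrices by counting transcendence degrees. Such counts were used in~\cite{FRT} for generic polygons and in~\cite{GRT} for the psd rank of generic polytopes, where the exponent $1/4$ also appears.

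\bigskip

We begin with the forms that serve as building blocks. Over an arbitrary ordered field $\E$, a symmetric $k\times k$ matrix is called \textit{psd} if it can be written as $\sum_{\nu=1}^k\delta_\nu v_\nu v_\nu^\top$ with $v_\nu\in\E^k$ and positive $\delta_\nu\in\E$. For $\E\subset\R$ this is the usual notion, because quadratic forms can be diagonalized over $\E$. A form of degree $2d$ is \textit{$\E$-sos} if it has a psd Gram matrix over $\E$, that is, if it is a linear combination of squares of forms of degree $d$ over $\E$ with positive coefficients in $\E$. The first claim is from~\cite[Section~2]{Sch}, and we include its proof for completeness.

\begin{claim}[Scheiderer]\label{csch}
The form
$$f=z_1^4+z_1z_2^3+z_2^4-3z_1^2z_2z_3-4z_1z_2^2z_3+2z_1^2z_3^2+z_1z_3^3+z_2z_3^3+z_3^4$$
is a sum of two squares of real quadratic forms, but it is not $\Q$-sos.
\end{claim}

\begin{proof}
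The roots of $t^4-t+1$ are non-real, so we can label them as $\theta_1$, $\theta_2=\overline{\theta_1}$, $\theta_3$, $\theta_4=\overline{\theta_3}$. We have $f=\ell_1\ell_2\ell_3\ell_4$ with $\ell_i=z_1+\theta_iz_2+\theta_i^2z_3$, and hence $f=(\operatorname{Re}\ell_1\ell_3)^2+(\operatorname{Im}\ell_1\ell_3)^2$. A rational quadratic form $s$ occurring in an sos representation of $f$ vanishes at the real projective points $\ell_1=\ell_2=0$ and $\ell_3=\ell_4=0$. The resolvent cubic $t^3-4t-1$ is irreducible over $\Q$, so the Galois group acts transitively on the three splittings of the roots into pairs. Therefore $s$ vanishes at all six points $\ell_i=\ell_j=0$. Any three of the $\ell_i$ are linearly independent, so each line $\ell_i=0$ contains three of these points. Then $s$ vanishes on four lines, and $s=0$.
\end{proof}

Next we need a form that detects a prescribed number. Let $\alpha\in\R$ have degree $D\geqslant2$ over $\F\subset\R$, with minimal polynomial $\varphi$. Choose $h\in\F[t]$ that is positive at $\alpha$ and negative at all other real roots of $\varphi$. Let $P_1,P_2$ be polynomials in $t$ of degree less than $D$ whose $2D$ coefficients are variables, denoted collectively by $w$. The congruence
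$$P_1^2+hP_2^2\equiv q_0(w)+q_1(w)\,t+\ldots+q_{D-1}(w)\,t^{D-1}\pmod\varphi$$
defines quadratic forms $q_0,\ldots,q_{D-1}$ over $\F$. The following is a variant of Hermite's method for locating real roots.

\begin{claim}\label{cpen}
For real $\lambda_1,\ldots,\lambda_{D-1}$, the form $q_0+\sum_{i\geqslant1}\lambda_iq_i$ is nonnegative if and only if $\lambda_i=\alpha^i$ for all $i$. Each $q_i$ with $i\geqslant1$ takes values of both signs.
\end{claim}

\begin{proof}
Let $\lambda$ be the linear functional on $\R[t]/(\varphi)$ with $\lambda(1)=1$ and $\lambda(t^i)=\lambda_i$ for $1\leqslant i<D$. Our form is $\lambda(P_1^2)+\lambda(hP_2^2)$; assume it is nonnegative. The algebra $\R[t]/(\varphi)$ is a product of copies of $\R$ and $\mathbb{C}$. Every element of a complex factor is a square, so $\lambda$ is nonnegative on this factor and hence zero on it. If $e$ is the idempotent of a real root $\alpha'\neq\alpha$, then $\lambda(e)\geqslant0$ and $h(\alpha')\lambda(e)\geqslant0$, so $\lambda(e)=0$. Since $\lambda(1)=1$, we see that $\lambda$ is the evaluation at $\alpha$. Conversely,
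\begin{equation}\label{eqpen}
q_0+\sum_{i\geqslant1}\alpha^iq_i=P_1(\alpha)^2+h(\alpha)P_2(\alpha)^2
\end{equation}
is nonnegative. If $q_i$ or $-q_i$ were nonnegative for some $i\geqslant1$, then adding it to~\eqref{eqpen} would contradict what we have just proved.
\end{proof}

Take an integer $C\geqslant\max_{1\leqslant i<D}|\alpha|^i$ and new variables $u_1,\ldots,u_{D-1}$, and set
\begin{equation}\label{eqf}
f_\alpha=(u_1\cdots u_{D-1})^2\left(q_0+C\sum_{i=1}^{D-1}\Big(u_i^2+\frac{q_i^2}{u_i^2}\Big)\right).
\end{equation}
This is a form over $\F$ of degree $2D$ in $3D-1$ variables.

\begin{claim}\label{calpha}
Let $\F\subset\E\subset\R$. Then $f_\alpha$ is $\E$-sos if and only if $\alpha\in\E$.
\end{claim}

\begin{proof}
Write $v_i=q_i/u_i$. The large bracket in~\eqref{eqf} is the sum of~\eqref{eqpen} and the expressions $Cu_i^2-\alpha^iu_iv_i+Cv_i^2$, which are positive definite in $(u_i,v_i)$. Multiplying by $(u_1\cdots u_{D-1})^2$, we see that $f_\alpha$ is $\F(\alpha)$-sos.

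Conversely, let $f_\alpha$ be $\E$-sos. Then the bracket equals $\sum_jc_js_j^2$, where $c_j\in\E$ are positive and $s_j$ are Laurent polynomials in $u$ with coefficients in $\E[w]$, homogeneous of total degree one. We apply the usual Newton polytope argument~\cite{Rez}. If $a$ is a vertex of the convex hull of all $u$-exponents occurring in the $s_j$, then the coefficient of $u^{2a}$ in $\sum_jc_js_j^2$ is a non-zero positive combination of squares. Hence $a$ is $0$ or $\pm e_i$, where the $e_i$ are the unit vectors. The convex hull of these points contains no other integer points, so
$$s_j=l_j(w)+\sum_{i=1}^{D-1}\Big(a_{ij}u_i+\frac{b_{ij}(w)}{u_i}\Big)$$
with linear forms $l_j$, constants $a_{ij}$ and quadratic forms $b_{ij}$, all over $\E$.

The coefficient of $u_i^{-2}$ gives $\sum_jc_jb_{ij}^2=Cq_i^2$, so $b_{ij}$ vanishes at all real zeros of $q_i$. This forces $b_{ij}=\beta_{ij}q_i$ for a constant $\beta_{ij}$. Indeed, by Claim~\ref{cpen} there is a real $w'$ with $q_i(w')>0$, and we choose $\beta_{ij}$ so that $b=b_{ij}-\beta_{ij}q_i$ vanishes at $w'$. If $q_i(w'')<0$, then the plane spanned by $w',w''$ contains two lines on which $q_i$ vanishes. So $b$ vanishes on three lines of this plane, and hence at $w''$. Such points $w''$ form a non-empty open set, so $b=0$. We have $\beta_{ij}\in\E$ because $b_{ij}$ and $q_i\neq0$ are defined over $\E$.

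Now the terms free of $u$ give
$$q_0+\sum_{i\geqslant1}\lambda_iq_i=\sum_jc_jl_j^2,\quad\mbox{where}\quad\lambda_i=-2\sum_jc_ja_{ij}\beta_{ij}\in\E.$$
Claim~\ref{cpen} shows that $\alpha=\lambda_1\in\E$.
\end{proof}

\bigskip

We turn to the link between forms and matrices. It rests on the following standard version of the Taylor expansion.

\begin{claim}\label{ctay}
Let $\Lf/\K$ be a finitely generated extension of fields of characteristic zero, and let $\xi_1,\ldots,\xi_n\in\Lf$ be algebraically independent over $\K$. There is a homomorphism of $\K$-algebras $\tau:\Lf\to\Lf[[z_1,\ldots,z_n]]$ such that $\tau(\xi_i)=\xi_i+z_i$ for all $i$, and the constant term of $\tau(y)$ is $y$ for all $y\in\Lf$.
\end{claim}

\begin{proof}
Extend $\xi$ to a transcendence basis $(\xi,\zeta)$ of $\Lf/\K$, and send a polynomial $P(\xi,\zeta)$ over $\K$ to $P(\xi+z,\zeta)$. Non-zero polynomials go to series with non-zero constant terms, so this defines $\tau$ on $\K(\xi,\zeta)$. Let $\theta$ be a primitive element of $\Lf$ over $\K(\xi,\zeta)$, with minimal polynomial $\mu$. The polynomial $\tau(\mu)$ reduces to $\mu$ modulo $(z_1,\ldots,z_n)$, and $\theta$ is a simple root of $\mu$. By Hensel's lemma, $\tau(\mu)$ has a root with constant term $\theta$, and we take this root as $\tau(\theta)$.
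\end{proof}

Fix positive integers $n,d,N$. Given forms $f_1,\ldots,f_N$ of degree $2d$ in $n$ variables and points $x_1,\ldots,x_N\in\E^n$, we define the $N\times N$ matrix $\mathcal{A}$ by
$$\mathcal{A}_{ij}=f_i(x_j-x_i).$$
We also write
$$R=\binom{n+2d}{n},\qquad\rho(k)=\frac14\left(\frac{k(k+1)}{2}+R\right)^2.$$
Since $(k+\frac12+\sqrt{2R})^2\geqslant k(k+1)+2R=4\sqrt{\rho(k)}$, we have
\begin{equation}\label{eqrho}
k\geqslant2M^{1/4}-\sqrt{2R}-\tfrac12\quad\mbox{whenever}\quad\rho(k)\geqslant M\geqslant0.
\end{equation}

\begin{claim}\label{cgen}
Let $\E$ be an ordered field, and assume that the $nN$ coordinates of $x_1,\ldots,x_N\in\E^n$ are algebraically independent over $\Q$. Let $f_1,\ldots,f_N$ be forms of degree $2d$ over $\E$. If $\mathcal{A}$ has a psd factorization of size $k$ over $\E$, then $f_j$ is $\E$-sos for all but at most $\rho(k)$ indices $j$.
\end{claim}

\begin{proof}
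Let $\mathcal{A}_{ij}=\tr(U_iV_j)$ be the factorization, and set $g_i(z)=f_i(z-x_i)$. The pairs $(U,g)$ formed by a symmetric $k\times k$ matrix and a polynomial of degree at most $2d$ make up an $\E$-linear space of dimension $m=k(k+1)/2+R$. We use matrix entries and coefficients as its coordinates. Let $T$ be the subspace spanned by all the $(U_i,g_i)$. By linearity,
\begin{equation}\label{eqT}
\tr(UV_j)=g(x_j)\quad\mbox{for all $(U,g)\in T$ and all $j$.}
\end{equation}
Take the basis of $T$ in reduced row echelon form, and let $\K\subset\E$ be the field generated by its coordinates. At most $\dim T\cdot(m-\dim T)\leqslant m^2/4$ of these coordinates differ from $0$ and $1$, so $\K$ has transcendence degree at most $\rho(k)$ over $\Q$.

We call $j$ \textit{exceptional} if the $n$ coordinates of $x_j$ are algebraically dependent over $\K$. Suppose that there are $s$ exceptional indices, and adjoin the coordinates of the corresponding points to $\K$. The resulting field has transcendence degree at least $ns$ and at most $\rho(k)+(n-1)s$ over $\Q$. Hence $s\leqslant\rho(k)$.

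It remains to show that $f_j$ is $\E$-sos if $j$ is not exceptional, and we can assume $f_j\neq0$. Write
$$U_j=\sum_\mu\gamma_\mu u_\mu u_\mu^\top,\qquad V_j=\sum_\nu\delta_\nu v_\nu v_\nu^\top$$
over $\E$, with $\gamma_\mu,\delta_\nu>0$. Let $\Lf\subset\E$ be generated over $\K$ by the $\delta_\nu$ and the coordinates of the $v_\nu$ and $x_j$. Claim~\ref{ctay} gives a homomorphism $\tau:\Lf\to\E[[z]]$ that fixes $\K$ and sends $x_j$ to $x_j+z$. If $(U,g)$ belongs to our basis of $T$, then its coordinates are fixed by $\tau$, so applying $\tau$ to~\eqref{eqT} gives
$$\tr\big(U\,\tau(V_j)\big)=g(x_j+z).$$
Both sides are $\E$-linear in $(U,g)$, so this identity in $\E[[z]]$ holds on all of $T$. For $(U,g)=(U_j,g_j)$ it reads
\begin{equation}\label{eqsos}
f_j(z)=\sum_{\mu,\nu}\gamma_\mu\,\tau(\delta_\nu)\,\big(u_\mu^\top\tau(v_\nu)\big)^2.
\end{equation}
Let $e$ be the least degree of a monomial occurring in any of the series $u_\mu^\top\tau(v_\nu)$, and let $h_{\mu\nu}$ be their homogeneous parts of degree $e$. The constant term of $\tau(\delta_\nu)$ is $\delta_\nu$. So the part of degree $2e$ on the right of~\eqref{eqsos} is $\sum\gamma_\mu\delta_\nu h_{\mu\nu}^2$, which is non-zero because $\E$ is ordered. Since $f_j$ is homogeneous, we get $f_j=\sum\gamma_\mu\delta_\nu h_{\mu\nu}^2$.
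\end{proof}

\begin{claim}\label{cint}
There are points $x_1,\ldots,x_N\in\Z^n$, depending only on $n,d,N$, such that the following holds for every $k$, every ordered field $\E$ and all forms $f_1,\ldots,f_N$ of degree $2d$ over $\E$. If $\mathcal{A}$ has a psd factorization of size $k$ over $\E$, then $f_j$ is $\E$-sos for all but at most $\rho(k)$ indices $j$.
\end{claim}

\begin{proof}
Since $\rho(k)\geqslant k$, only the sizes $k<N$ matter. The existence of a psd factorization of a given size and the existence of a psd Gram matrix are first-order conditions. So the required property of $x=(x_1,\ldots,x_N)$ in a field $\E$, with the coefficients of the forms quantified universally, is expressed by a single formula $\Psi(x)$ in the language of ordered fields. By Claim~\ref{cgen}, this formula follows from the axioms of ordered fields together with the conditions $P(x)\neq0$, where $P$ runs over all non-zero integer polynomials in $nN$ variables. By the compactness theorem, finitely many of these conditions suffice. Any integer point at which the product of the corresponding polynomials does not vanish satisfies $\Psi$ in every ordered field.
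\end{proof}

\bigskip

The examples are now at hand. Each of them is a matrix $\mathcal{A}$ built on the integer points of Claim~\ref{cint}, and only the forms vary.

\begin{claim}\label{cup}
If all the $f_i$ are $\E$-sos, then $\psd(\mathcal{A},\E)\leqslant\binom{n+d}{n}$.
\end{claim}

\begin{proof}
Let $v(z)$ be the vector of all monomials of degree at most $d$. We have $f_i(z-x_i)=v(z)^\top U_iv(z)$ with a psd matrix $U_i$ over $\E$, and we take $V_j=v(x_j)v(x_j)^\top$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let every $f_i$ be the form $f=h_1^2+h_2^2$ of Claim~\ref{csch}, so that $n=3$, $d=2$, $R=35$, and $\mathcal{A}$ is a nonnegative integer matrix. The polynomials $h_s(z-x_i)-h_s(z)$ have degree at most one in $z$. Hence there are real vectors $u_{is}$ with $h_s(z-x_i)=u_{is}^\top v(z)$ for $s=1,2$, where
$$v(z)=\big(1,\,z_1,\,z_2,\,z_3,\,h_1(z),\,h_2(z)\big)^\top.$$
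The matrices $U_i=u_{i1}u_{i1}^\top+u_{i2}u_{i2}^\top$ and $V_j=v(x_j)v(x_j)^\top$ give a factorization of size $6$. On the other hand, no $f_i$ is $\Q$-sos. By Claim~\ref{cint}, a rational factorization of size $k$ requires $\rho(k)\geqslant N$, and~\eqref{eqrho} gives $k\geqslant2N^{1/4}-\sqrt{70}-\frac12>2N^{1/4}-9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let every $f_i$ be $f_\alpha$, so that $n=3D-1$ and $d=D$. The upper bound follows from Claims~\ref{calpha} and~\ref{cup}, and the lower bound from Claims~\ref{calpha} and~\ref{cint} together with~\eqref{eqrho}. We can take $c=\max\{\binom{n+d}{n},\sqrt{2R}+\frac12\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
For $\F=\Q$, a prime $p$ and $\alpha=\sqrt p$, we can take $h=t$ and $C=p$ in~\eqref{eqf}. This gives the integer quartic in five variables
$$f_{\sqrt p}=u^2\big(w_1^2+pw_2^2+2pw_3w_4\big)+pu^4+p\big(2w_1w_2+w_3^2+pw_4^2\big)^2.$$
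Let $p_i$ be the $i$th prime, and let $A_N$ be the matrix $\mathcal{A}$ with $f_i=f_{\sqrt{p_i}}$. Claims~\ref{calpha} and~\ref{cup} give $\psd A_N\leqslant\binom75=21$. If $A_N$ has a factorization of size $k$ over $\E\subset\R$, then, by Claims~\ref{calpha} and~\ref{cint}, the field $\E$ contains at least $N-\rho(k)$ of the numbers $\sqrt{p_1},\ldots,\sqrt{p_N}$.

For $k\leqslant N^{1/4}$ we have $\rho(k)\leqslant(1/16+o(1))N$. The square roots of $s$ distinct primes generate a field of degree $2^s$, so we get~(1). The algebraic numbers in a finitely generated field $\F$ form a number field, so $\F$ contains the square roots of only finitely many primes. Hence a factorization over $\F$ requires $\rho(k)\geqslant N-O(1)$, and~(2) follows from~\eqref{eqrho}.
\end{proof}

The points in Claim~\ref{cint} are not explicit, but the qualitative statement has an explicit form. For $f$ as in Claim~\ref{csch}, the matrix $\big(f(y-x)\big)$ with $x,y\in\{1,\ldots,m\}^3$ has real psd rank at most $6$ by the same computation. Every matrix in the proof of Theorem~\ref{t1} occurs in it for large $m$, up to repeated rows and columns, so its rational psd rank tends to infinity. In particular, there is no way to assign rational psd matrices $V(y)$ of a fixed size to the points $y\in\Z^3$ so that every $\R$-sos rational quartic polynomial $g$ has a certificate $g(y)=\tr(UV(y))$ with a rational psd matrix $U$. In this sense, no larger semidefinite program repairs the failure of rational sums of squares.

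Theorem~\ref{t3} also has a quantum interpretation. Normalize $A_N$ to a probability distribution on pairs $(i,j)$. By~\cite{JSWZ}, two parties can sample from it exactly by measuring a shared state with five qubits on each side. Suppose they use a state $\sigma$ of local dimension $k$ and measurements $(P_i)$, $(Q_j)$, with the real and imaginary parts of all entries in a fixed finitely generated field $\F$. This is the case for any fixed finite set of gates, even if rational coins are free. The partial traces $\tr_1((P_i\otimes I)\sigma)$ and the operators $Q_j$ form a Hermitian psd factorization of size $k$, and separating real and imaginary parts gives a real one of size $2k$ over $\F$. So the parties need $\frac14\log_2N-O(1)$ qubits each.

\bigskip

We finish with the upper bounds. The idea of the next proof is that a tensor factor of size about $\sqrt{2N}$ can absorb any small relative error in a row.

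\begin{proof}[Proof of Theorem~\ref{t4}]
Let $A_{ij}=\tr(U_iV_j)$ be a factorization of size $r$ over $\K$, and write $V_j=\sum_\nu\delta_{j\nu}v_{j\nu}v_{j\nu}^\top$ with $v_{j\nu}\in\K^r$ and $\delta_{j\nu}>0$. Let $\omega_1,\ldots,\omega_D$ be a basis of $\K$ over $\F$, and let $\Omega$ be the $r\times rD$ matrix $(\omega_1I\,|\ldots|\,\omega_DI)$. Then $v_{j\nu}=\Omega w_{j\nu}$ with $w_{j\nu}\in\F^{rD}$. For positive rational numbers $\delta'_{j\nu}$, we set
$$X_i=\Omega^\top U_i\Omega,\qquad W_j=\sum_\nu\delta'_{j\nu}w_{j\nu}w_{j\nu}^\top,\qquad B_{ij}=\tr(X_iW_j)=\sum_\nu\delta'_{j\nu}v_{j\nu}^\top U_iv_{j\nu}.$$
The matrices $X_i$ and $W_j$ are psd, and $W_j$ is defined over $\F$. The matrix $B$ has the same zeros as $A$, and it tends to $A$ as $\delta'$ tends to $\delta$.

Let $t=\lceil\sqrt{2N}\,\rceil$. The $t(t+1)/2\geqslant N$ matrices $e_ae_a^\top$ and $\frac12(e_a+e_b)(e_a+e_b)^\top$, $a<b$, of size $t$ are psd, linearly independent and of trace one. Choose $N$ of them and call them $J_1,\ldots,J_N$. The linear map $M\mapsto(\tr(MJ_j))_j$ from symmetric matrices to $\R^N$ is surjective and sends $I$ to $(1,\ldots,1)$. So there is $\eta>0$ such that every vector with coordinates in $(1-\eta,1+\eta)$ is the image of a positive definite matrix. We fix $\delta'$ so that $|A_{ij}/B_{ij}-1|<\eta$ whenever $A_{ij}\neq0$. Our column factors are the matrices $W_j\otimes J_j$, which are psd of size $rDt$ over $\F$.

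Fix a row $i$, and let $Z=\{j:A_{ij}=0\}$. The subspace $H=\bigcap_{j\in Z}\ker W_j$ of $\R^{rD}$ is defined over $\F$; it is the whole space if $Z$ is empty. It contains the range of $X_i$, because $\tr(X_iW_j)=0$ implies $W_jX_i=0$. Let $\Pi$ be the orthogonal projection onto $H$. For small $\varepsilon>0$, there is a positive definite $M$ with
$$\tr(MJ_j)=\frac{A_{ij}-\varepsilon\tr(\Pi W_j)}{B_{ij}}\quad\mbox{for all }j\notin Z.$$
The real matrix $Y=X_i\otimes M+\varepsilon\,\Pi\otimes I$ is psd with range exactly $H\otimes\R^t$, and
$$\tr\big(Y(W_j\otimes J_j)\big)=A_{ij}\quad\mbox{for all }j.$$
The symmetric matrices with range in $H\otimes\R^t$ that satisfy these $N$ equations form an affine space defined over $\F$, so its points over $\F$ are dense in it. Any such point close enough to $Y$ is psd, and we take it as the $i$th row factor.
\end{proof}

For comparison, here is why Theorem~\ref{t1} has no analogue for the nonnegative rank.

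\begin{claim}\label{cnn}
If $A$ is rational and $\nn A=r$, then $\nn(A,\Q)\leqslant r2^r$.
\end{claim}

\begin{proof}
Let $A=UV$ with nonnegative real factors of inner size $r$, and let $S$ be the real column space of $A$. An extreme ray of the cone $\{y\in\R^r:y\geqslant0,\ Uy\in S\}$ is determined by its support. So the columns of $A$ are nonnegative combinations of at most $2^r$ nonnegative vectors in $S$. If $x$ is one of these, then the vectors of $S$ that vanish outside the support of $x$ form a rational subspace of dimension at most $r$, and the vectors of this subspace close to $x$ are nonnegative. Hence $x$ lies in a cone generated by at most $r$ nonnegative rational vectors. Finally, a rational vector in a cone with rational generators is their combination with nonnegative rational coefficients.
\end{proof}

Slack matrices of polytopes cannot replace the matrices in Theorem~\ref{t1} either, since the psd rank of a polytope bounds its number of facets~\cite{GPT}. We have not determined the largest possible exponent in Theorem~\ref{t2}, which lies between $1/4$ and $1/2$, and we do not know whether the constant $6$ in Theorem~\ref{t1} can be lowered.

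\end{document}
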